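\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{example}[proposition]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\title{Separating singular moduli with the Schwarz lemma,\\ and the primitive element problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bilu, Faye and Zhu showed that distinct singular moduli $x,y$ whose discriminants are at most~$X$ in absolute value satisfy ${|x-y|\ge 800X^{-4}}$. They also determined when ${x+\alpha y}$, with rational ${\alpha\ne0,\pm1}$, generates $\Q(x,y)$. We give short proofs of both theorems. For the first we use the Schwarz lemma and the integrality of a resultant; neither estimates for the $j$-invariant nor machine computations are needed. The method yields ${|x-y|\ge 390X^{-2}}$, with the best possible exponent. The second theorem is reduced, by one observation on dominant conjugates, to the known description of singular moduli generating the same field.
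\end{abstract}

{\footnotesize

\tableofcontents

}

\section{Introduction}

The $j$-invariants of elliptic curves with complex multiplication are known as \textsl{singular moduli}. Each singular modulus~$x$ has a discriminant~$\Delta_x$, that of the endomorphism ring of the curve. Those with a prescribed discriminant~$\Delta$ make up one conjugacy class over~$\Q$, whose size is the class number $h(\Delta)$. Our reference for this theory is~\cite{Co13}.

Work on singular units~\cite{Ha15,BHK20} requires knowing how close a singular modulus can come to~$0$. Bilu, Faye and Zhu~\cite{BFZ20} considered, more generally, how close two singular moduli can come to each other.

\begin{theorem}[{\cite[Theorem~1.1]{BFZ20}}]
\label{thsep}
If ${x\ne y}$ are singular moduli and ${X=\max\{|\Delta_x|,|\Delta_y|\}}$, then
$$
|x-y|\ge 800X^{-4}.
$$
\end{theorem}

Their proof estimates~$j$ and~$j'$ separately near the cusp, near the elliptic points and on the rest of the fundamental domain. It then applies a quantitative inverse function theorem, and it relies on computer checks for discriminants up to $20000$.

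We apply the Schwarz lemma to the \emph{inverse} of~$j$ instead. The inverse takes values in the upper half-plane, so no bound for it has to be established: it is enough to know how~$j$ ramifies. The complete proof consists of Lemma~\ref{linverse}, Proposition~\ref{pquad} and Subsection~\ref{ssmain}, and it gives ${|x-y|\ge 280X^{-5/2}}$. A short supplement, not used elsewhere, improves this to $390X^{-2}$ and shows that the exponent~$2$ cannot be lowered (Theorem~\ref{thsharp}).

Theorem~\ref{thsep} was applied in~\cite{BFZ20} to the question of whether ${x+\alpha y}$, with ${\alpha\in\Q^\times}$, is a primitive element of $\Q(x,y)$. Earlier, Kühne~\cite{Ku13} had shown that ${x+y\ne1}$; Allombert, Bilu and Pizarro-Madariaga~\cite{ABP15} had found all cases where ${x+\alpha y}$ is rational; and Faye and Riffaut~\cite{FR18} had dealt with ${\alpha=\pm1}$. Quadratic fields provide an obstruction.

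\begin{example}
Suppose that ${\Q(x)=\Q(y)}$ is quadratic, with non-trivial automorphism ${z\mapsto z'}$. The number ${\alpha=-(x-x')/(y-y')}$ is fixed by this automorphism, and so is ${x+\alpha y}$. Both are therefore rational.
\end{example}

For ${\alpha\ne\pm1}$ there is no other obstruction.

\begin{theorem}[{\cite[Theorem~1.5]{BFZ20}}]
\label{thprim}
Suppose that ${\Q(x+\alpha y)\ne\Q(x,y)}$, where $x,y$ are singular moduli and ${\alpha\in\Q\smallsetminus\{0,\pm1\}}$. Then ${\Delta_x\ne\Delta_y}$, the fields $\Q(x)$ and $\Q(y)$ are one and the same quadratic field, and ${\alpha=-(x-x')/(y-y')}$, the prime denoting conjugation in that field.
\end{theorem}

For later uses of the two theorems see, for instance,~\cite{Ca21,FT26}. We know of no proofs other than the original ones.

Our proof of Theorem~\ref{thprim} rests on Proposition~\ref{pmatch}: if two differences of conjugate singular moduli have a rational ratio, then the same automorphisms make them large. This replaces the appeal to~\cite{FR18} in the original proof. It also settles at once the case ${\Delta_x=\Delta_y}$, which is the longest in~\cite{BFZ20} and ends there with a computation for 38 discriminants.

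Apart from classical facts, we import one result: the list, from~\cite{ABP15}, of singular moduli with different fundamental discriminants that generate the same field (Lemma~\ref{llist}). That list depends on theorems of Weinberger and Watkins and on a computer calculation. It is used in~\cite{BFZ20} for the same purpose, and here it enters only in Subsection~\ref{ssdist}. Our own numerical work can be done on a pocket calculator.

Several ideas are borrowed. From~\cite{BFZ20} come the plan of separating quadratic numbers first, the starting equation~\eqref{ebeta}, the division into cases, and the argument of Subsection~\ref{ssfour}, which our sharper separation bound frees from its computer step. Inverting a modular function to obtain a map into the half-plane is the classical route to the theorems of Picard and Landau. The arithmetic of the hyperbolic distance between quadratic points is familiar from Gross and Zagier~\cite{GZ85}. Finally, Proposition~\ref{pmatch} is a relative of the lemma in \cite[Section~5.1]{ABP15}, which matches dominant conjugates when ${x+\alpha y\in\Q}$.

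\subsection{General conventions}

We write~$\calH$ for the upper half-plane and~$\D$ for the open unit disc. An imaginary quadratic ${\tau\in\calH}$ is a root of a unique primitive polynomial ${at^2+bt+c\in\Z[t]}$ with ${a>0}$. We call ${\Delta=b^2-4ac}$ the discriminant of~$\tau$; thus ${\Im\tau=|\Delta|^{1/2}/2a}$. If~$x$ is a singular modulus, then \emph{every} ${\tau\in\calH}$ with ${j(\tau)=x}$ is imaginary quadratic of discriminant~$\Delta_x$. The only singular moduli with ${|\Delta_x|<7}$ are~$0$ and $1728$, of discriminants~$-3$ and~$-4$.

The \textsl{fundamental discriminant}~$D_x$ is the discriminant of $\Q(\sqrt{\Delta_x})$, and the \textsl{conductor}~$f_x$ is defined by ${\Delta_x=D_xf_x^2}$. Galois groups act on the right.

\section{Inverting the $j$-invariant}

For ${z,w\in\calH}$ put
$$
\delta(z,w)=\left|\frac{z-w}{z-\bar w}\right|.
$$
The map ${z\mapsto (z-w)/(z-\bar w)}$ takes~$\calH$ onto~$\D$ and~$w$ to~$0$. By the Schwarz lemma, every holomorphic ${\varphi:\D\to\calH}$ therefore satisfies
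\begin{equation}
\label{eschwarz}
\delta\bigl(\varphi(t),\varphi(0)\bigr)\le|t| \qquad (t\in\D).
\end{equation}

Recall that ${j:\calH\to\C}$ is surjective, and is a covering map over ${\C\smallsetminus\{0,1728\}}$. Let $e(y)$ be its ramification index above ${y\in\C}$, and let $r(y)$ be the distance from~$y$ to the nearest branch value other than~$y$:
$$
e(y)=\begin{cases}3,&y=0,\\ 2,&y=1728,\\ 1&\text{otherwise},\end{cases}
\qquad
r(y)=\begin{cases}1728,&y=0,1728,\\ \min\{|y|,|y-1728|\}&\text{otherwise}.\end{cases}
$$

\begin{lemma}
\label{linverse}
For each ${y\in\C}$ there is a holomorphic ${\varphi:\D\to\calH}$ with
$$
j(\varphi(t))=y+r(y)t^{e(y)}.
$$
\end{lemma}

\begin{proof}
Write ${r=r(y)}$, ${e=e(y)}$, and pick~$w$ with ${j(w)=y}$. Near~$w$ we have ${j=y+rg^e}$ for a local coordinate~$g$ vanishing at~$w$. The inverse function of~$g$ solves the problem on a small disc ${|t|<\varepsilon}$.

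The map ${t\mapsto y+rt^e}$ sends ${0<|t|<1}$ into ${\C\smallsetminus\{0,1728\}}$, over which~$j$ is a covering. We have just lifted this map on ${0<|t|<\varepsilon}$. The inclusion of the smaller punctured disc in the larger is an isomorphism on fundamental groups, so the lift extends to ${0<|t|<1}$. The extension is holomorphic because the covering is locally biholomorphic.
\end{proof}

\section{Separating quadratic points}

\begin{proposition}
\label{pquad}
Distinct imaginary quadratic ${\tau,\tau'\in\calH}$, of discriminants~$\Delta$ and~$\Delta'$, satisfy
$$
\delta(\tau,\tau')\ge(\Delta\Delta'+2)^{-1/2}.
$$
\end{proposition}

\begin{proof}
Let $a,a'$ be the leading coefficients of the primitive polynomials of $\tau,\tau'$. The resultant of these polynomials,
$$
R=\bigl(aa'\,|\tau-\tau'|\,|\tau-\bar\tau'|\bigr)^2,
$$
is a positive integer. On the other hand,
$$
|\tau-\bar\tau'|^2-|\tau-\tau'|^2=4\Im\tau\Im\tau'=\frac{(\Delta\Delta')^{1/2}}{aa'}.
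$$
Dividing by ${|\tau-\tau'|\,|\tau-\bar\tau'|}$ and writing ${\delta=\delta(\tau,\tau')}$, we get ${\delta^{-1}-\delta=(\Delta\Delta'/R)^{1/2}}$. Squaring gives ${\delta^{-2}\le\Delta\Delta'+2}$.
\end{proof}

\section{Separating singular moduli}

Throughout this section ${x\ne y}$ are singular moduli and ${X=\max\{|\Delta_x|,|\Delta_y|\}}$. If ${X<7}$, then ${|x-y|=1728}$ and all the lower bounds to be proved are obvious. So we assume that ${X\ge7}$.

\subsection{Proof of Theorem~\ref{thsep}}
\label{ssmain}

\begin{proposition}
\label{pbasic}
Any two distinct singular moduli $x,y$ satisfy
$$
|x-y|\ge r(y)\,(\Delta_x\Delta_y+2)^{-e(y)/2}.
$$
\end{proposition}

\begin{proof}
We may suppose that ${|x-y|<r(y)}$. Then ${x=y+r(y)t^{e(y)}}$ for some ${t\in\D}$. With~$\varphi$ from Lemma~\ref{linverse}, we have ${j(\varphi(t))=x}$ and ${j(\varphi(0))=y}$. Hence $\varphi(t)$ and $\varphi(0)$ are distinct imaginary quadratic numbers of discriminants~$\Delta_x$ and~$\Delta_y$. By~\eqref{eschwarz} and Proposition~\ref{pquad}, ${|t|\ge(\Delta_x\Delta_y+2)^{-1/2}}$.
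\end{proof}

The branch values~$0$ and $1728$ are themselves singular moduli, so the same proposition bounds $r(y)$ from below.

\begin{theorem}
\label{thfivehalves}
We have ${|x-y|\ge280X^{-5/2}}$.
\end{theorem}

\begin{proof}
For a singular modulus~$z$ with ${|\Delta_z|\le X}$, Proposition~\ref{pbasic} gives
\begin{equation}
\label{ebranch}
|z|\ge\frac{1728}{(3X+2)^{3/2}}\quad(z\ne0),\qquad
|z-1728|\ge\frac{1728}{4X+2}\quad(z\ne1728).
\end{equation}
The first bound is the smaller one. By symmetry we may take ${|\Delta_y|=X}$, so that ${y\ne0,1728}$. Then ${e(y)=1}$ and ${r(y)\ge1728(3X+2)^{-3/2}}$. Applying Proposition~\ref{pbasic} once more, and using ${X\ge7}$, we find
\[
|x-y|\ge\frac{1728}{(3X+2)^{3/2}(X^2+2)^{1/2}}
\ge\frac{1728\,X^{-5/2}}{(23/7)^{3/2}(51/49)^{1/2}}>280X^{-5/2}.\qedhere
\]
\end{proof}

For ${X\ge7}$ we have ${280X^{-5/2}\ge700X^{-3}\ge800X^{-4}}$, and Theorem~\ref{thsep} is proved. So is its refinement \cite[Theorem~6.1]{BFZ20}, in which the lower bound never exceeds $700X^{-3}$.

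\subsection{The optimal exponent}

Here we need the Schwarz--Pick form of~\eqref{eschwarz}:
\begin{equation}
\label{epick}
\delta\bigl(\varphi(t),\varphi(u)\bigr)\le\frac{|t-u|}{|1-\bar ut|}\qquad(t,u\in\D).
\end{equation}

\begin{theorem}
\label{thsharp}
We have ${|x-y|\ge390X^{-2}}$. Conversely, there is an absolute constant~$C$ such that ${|x-y|\le CX^{-2}}$ for infinitely many pairs ${x\ne y}$.
\end{theorem}

\begin{proof}
Put ${\rho=1728/(4X+2)}$ and ${\delta_0=(X^2+2)^{-1/2}}$. Since ${\rho\delta_0>390X^{-2}}$ for ${X\ge7}$, it is enough to show that ${|x-y|\ge\rho\delta_0}$. Let ${|x|\le|y|}$, so that ${y\ne0}$. If ${y=1728}$, use~\eqref{ebranch}. If ${y\ne1728}$ and ${|y|\ge\rho}$, then ${r(y)\ge\rho}$ by~\eqref{ebranch}, and Proposition~\ref{pbasic} applies.

Now let ${|y|<\rho}$. Write ${x=1728t^3}$ and ${y=1728u^3}$, choosing the cube roots so that ${t=se^{i\theta}u}$ with ${0\le s\le1}$ and ${|\theta|\le\pi/3}$. From~\eqref{ebranch} and ${|u|^3<1/30}$ we get ${(3X+2)^{-1}\le|u|^2<1/9}$. Let~$\varphi$ be the map of Lemma~\ref{linverse} centred at~$0$, so that ${j(\varphi(t))=x}$ and ${j(\varphi(u))=y}$. Then~\eqref{epick} and Proposition~\ref{pquad} give ${|t-u|\ge\frac89\delta_0}$. Also,
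$$
|u^2+ut+t^2|\ge|u|^2(1+s\cos\theta+s^2\cos2\theta)\ge|u|^2.
$$
Multiplying, we obtain
$$
|x-y|=1728\,|t^3-u^3|\ge\frac89\cdot\frac{1728\,\delta_0}{3X+2}\ge\rho\delta_0.
$$

For the converse, let ${\tau_n\in\calH}$ be the root of ${nt^2-(n-1)t+n}$, where ${n\ge1}$. Its discriminant is ${-(3n-1)(n+1)}$. The points~$\tau_n$ lie on the unit circle and have real parts ${\frac12-\frac1{2n}}$, so the numbers $j(\tau_n)$ are pairwise distinct. Since~$j$ has a triple zero at $e^{\pi i/3}$, for large~$n$ we have ${j(\tau_n)=F(1/n)}$, where~$F$ is holomorphic near~$0$ with a triple zero there. Hence ${j(\tau_n)-j(\tau_{n+1})=O(n^{-4})}$, while ${X\sim3n^2}$ for this pair.
\end{proof}

\section{Further facts on singular moduli}

The material of this section is known. It serves only for Theorem~\ref{thprim}.

\subsection{Singular moduli generating the same field}

The first lemma is \cite[Proposition~4.3]{ABP15}; we include a short proof.

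\begin{lemma}
\label{lfour}
Let $x,y$ be singular moduli with ${\Q(x)=\Q(y)\ne\Q}$ and ${D_x=D_y}$. Then ${\Delta_x/\Delta_y\in\{1,4,1/4\}}$.
\end{lemma}

\begin{proof}
Put ${K=\Q(\sqrt{D_x})}$, ${f=\gcd(f_x,f_y)}$ and ${\Delta=D_xf^2}$. The field ${K(x)=K(y)}$ is the ring class field both of conductor~$f_x$ and of conductor~$f_y$. The ring class field of an order~$\OO$ corresponds to the group of idèles ${K^\times\C^\times\prod_p(\OO\otimes\Z_p)^\times}$. At each~$p$ one of our two orders contains the other, so the product of the groups for~$f_x$ and~$f_y$ is the group for~$f$. Hence $K(x)$ is also the ring class field of conductor~$f$, and ${h(\Delta)=h(\Delta_x)=h(\Delta_y)\ge2}$.

In particular ${\Delta<-4}$, and the class number formula \cite[Corollary~7.28]{Co13} gives
$$
h(\ell^2\Delta)\ge h(\Delta)\,\ell\prod_{p\mid\ell}(1-1/p)>h(\Delta)\qquad(\ell\ge3).
$$
Therefore ${f_x,f_y\in\{f,2f\}}$.
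\end{proof}

\begin{lemma}[{\cite[Corollary~4.2]{ABP15}}]
\label{llist}
Let $x,y$ be singular moduli with ${D_x\ne D_y}$, such that ${\Q(x)=\Q(y)}$ has degree at least~$3$. Then either the degree is~$4$ and $|\Delta_x|,|\Delta_y|$ both belong to one of the sets
$$
\begin{gathered}
\{96,192,288\},\quad\{180,240\},\quad\{195,520,715\},\\
\{120,160,280,760\},\quad\{340,595\},
\end{gathered}
$$
or the field is $\Q(\sqrt2,\sqrt3,\sqrt5)$ and ${\{|\Delta_x|,|\Delta_y|\}=\{480,960\}}$.
\end{lemma}

\subsection{Dominant singular moduli}
\label{ssdom}

The singular moduli of discriminant~$\Delta$ are the numbers ${j\bigl((b+\sqrt\Delta)/2a\bigr)}$, where $(a,b,c)$ runs through the reduced primitive positive forms of discriminant~$\Delta$. The modulus~$x$ belonging to $(a,b,c)$ satisfies
\begin{equation}
\label{esize}
\bigl|x-744-e^{-\pi ib/a}e^{\pi|\Delta|^{1/2}/a}\bigr|\le1335;
\end{equation}
compare \cite[Lemma~1]{BMZ13}. Indeed, the $q$-expansion of~$j$ has positive coefficients and ${|\Delta|^{1/2}/2a\ge\sqrt3/2}$. So the left-hand side is at most ${j(i\sqrt3/2)-744-e^{\pi\sqrt3}=1334.8\ldots}$

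Exactly one form has ${a=1}$. Its singular modulus is called \textsl{dominant}; it is real, because ${b\in\{0,1\}}$. We write~$x_1$ for the dominant conjugate of~$x$, and~$y_1$ for that of~$y$. If ${h(\Delta)\ge2}$, then ${|\Delta|\ge15}$ and ${T=e^{\pi|\Delta|^{1/2}}>190000}$. By~\eqref{esize}, every non-dominant~$x$ of discriminant~$\Delta$ satisfies
\begin{equation}
\label{edom}
\frac{|x|}{|x_1|}\le\frac{T^{1/2}+2079}{T-2079}<0.02.
\end{equation}

Note also that, if~$\Delta$ is a discriminant, then no primitive form of discriminant $4\Delta$ has ${a=2}$. For such a form~$b$ would be even and~$c$ odd, whence ${\Delta=(b/2)^2-2c\equiv2,3\bmod4}$.

\section{The primitive element}

\subsection{Matching the dominant conjugates}

\begin{proposition}
\label{pmatch}
Let ${x\ne x'}$ be conjugate singular moduli, let ${y\ne y'}$ be conjugate singular moduli, and suppose that
\begin{equation}
\label{ebeta}
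x-x'=\beta(y-y'),\qquad\beta\in\Q.
\end{equation}
Let~$G$ be the Galois group of the normal closure of $\Q(x,y)$ over~$\Q$. Then:
\begin{enumerate}
\item
\label{isize}
${0.9<|\beta y_1/x_1|<1.1}$;
\item
\label{imatch}
for ${\gamma\in G}$, the pair $\{x,x'\}^\gamma$ contains~$x_1$ if and only if $\{y,y'\}^\gamma$ contains~$y_1$;
\item
\label{ifield}
${\Q(x_1)=\Q(y_1)}$;
\item
\label{iequal}
if ${\Delta_x=\Delta_y}$, then ${\beta=\pm1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The number ${\kappa=\beta y_1/x_1}$ is real and non-zero. Exchanging~$y$ and~$y'$ if necessary, we make it positive. For ${\gamma\in G}$ put
$$
\xi_\gamma=\frac{(x-x')^\gamma}{x_1},\qquad\eta_\gamma=\frac{(y-y')^\gamma}{y_1}.
$$
As~$\beta$ is rational, ${\xi_\gamma=\kappa\eta_\gamma}$ for all~$\gamma$.

By~\eqref{edom}, the number~$\xi_\gamma$ lies within $0.04$ of~$1$ if ${x^\gamma=x_1}$, within $0.04$ of~$-1$ if ${(x')^\gamma=x_1}$, and within $0.04$ of~$0$ otherwise. The first two possibilities do occur. The same is true of~$\eta_\gamma$. Thus $\max_\gamma|\xi_\gamma|$ and $\max_\gamma|\eta_\gamma|$ both lie in $[0.96,1.04]$. Their ratio is~$\kappa$, which proves item~\ref{isize}.

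It follows that ${|\xi_\gamma-\eta_\gamma|<0.11}$, so~$\xi_\gamma$ and~$\eta_\gamma$ are close to the same integer. In other words,
$$
x^\gamma=x_1\iff y^\gamma=y_1,\qquad(x')^\gamma=x_1\iff(y')^\gamma=y_1.
$$
This gives item~\ref{imatch}. The first equivalence says that a right coset of the stabilizer of~$x_1$ equals a right coset of the stabilizer of~$y_1$. Hence the stabilizers are equal, which is item~\ref{ifield}. Finally, if ${\Delta_x=\Delta_y}$, then ${x_1=y_1}$. The two equivalences now force ${x=y}$ and ${x'=y'}$, proving item~\ref{iequal}.
\end{proof}

We begin the proof of Theorem~\ref{thprim}. Since ${\Q(x+\alpha y)\ne\Q(x,y)}$, some ${\sigma\in G}$ fixes ${x+\alpha y}$ and moves one of $x,y$. As ${\alpha\ne0}$, it moves both. So~\eqref{ebeta} holds with ${x'=x^\sigma}$, ${y'=y^\sigma}$ and ${\beta=-\alpha}$.

Because ${\alpha\ne\pm1}$, Proposition~\ref{pmatch} shows that ${\Delta_x\ne\Delta_y}$. It also shows that ${\Q(x_1)=\Q(y_1)}$; let ${h\ge2}$ be the degree of this field. If ${h=2}$, the field is Galois, so it equals both $\Q(x)$ and $\Q(y)$, and all the conclusions of the theorem hold.

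It remains to exclude ${h\ge3}$. Each of the conditions ${x^\gamma=x_1}$ and ${(x')^\gamma=x_1}$ holds for exactly $|G|/h$ elements~$\gamma$, so some~$\gamma$ satisfies neither. Replace $x,x',y,y'$ by their images under such a~$\gamma$. By items~\ref{isize} and~\ref{imatch}, none of the four is now dominant, and
\begin{equation}
\label{eratio}
0.9<\frac{|x-x'|}{|y-y'|}\cdot\frac{|y_1|}{|x_1|}<1.1.
\end{equation}
The roles of~$x$ and~$y$ may be exchanged, since this replaces~$\beta$ by $1/\beta$ in~\eqref{ebeta}. We show that~\eqref{eratio} is impossible.

\subsection{Equal fundamental discriminants}
\label{ssfour}

Let ${D_x=D_y}$. By Lemma~\ref{lfour}, applied to~$x_1$ and~$y_1$, we may take ${\Delta_y=\Delta}$ and ${\Delta_x=4\Delta}$. Put ${s=|\Delta|^{1/2}}$ and ${T=e^{\pi s}>190000}$. The forms of~$x$ and~$x'$ have ${a\ge3}$, by the last paragraph of Subsection~\ref{ssdom}. So~\eqref{esize} gives
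$$
|x-x'|\le2T^{2/3}+2670<3T^{2/3},\qquad
\frac{|y_1|}{|x_1|}\le\frac{T+2079}{T^2-2079}<\frac{1.1}T.
$$
Theorem~\ref{thfivehalves} gives ${|y-y'|\ge280s^{-5}}$. Hence the middle term of~\eqref{eratio} is less than
$$
\frac{3.3}{280}\,s^5e^{-\pi s/3}\le\frac{3.3}{280}\left(\frac{15}{\pi e}\right)^5<0.21,
$$
a contradiction.

\subsection{Different fundamental discriminants}
\label{ssdist}

Let ${D_x\ne D_y}$, so that Lemma~\ref{llist} applies to~$x_1$ and~$y_1$. Put
$$
\lambda(x,x')=\frac1\pi\log\frac{|x_1|}{|x-x'|},
$$
and define $\lambda(y,y')$ in the same way. Then~\eqref{eratio} implies that
\begin{equation}
\label{elambda}
|\lambda(x,x')-\lambda(y,y')|<0.04.
\end{equation}
For the discriminants in Lemma~\ref{llist}, the number $\pi^{-1}\log|x_1|$ differs from $|\Delta_x|^{1/2}$ by less than $10^{-9}$.

Suppose first that ${h=4}$. Table~\ref{talambda} lists the three non-dominant forms of each discriminant. Each has ${b=0}$, ${b=a}$ or ${a=c}$, so its singular modulus is real. With ${E=e^{\pi|\Delta|^{1/2}/a}}$, this modulus lies in
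$$
\begin{cases}
[E-591,\ E+2079]&\text{if $b=0$},\\
[-E-591,\ -E+2079]&\text{if $b=a$},\\
[0,\ 1728]&\text{if $a=c$}.
\end{cases}
$$
The first two lines follow from~\eqref{esize}. The third holds because~$j$ maps the arc of the unit circle from $e^{\pi i/3}$ to~$i$ onto $[0,1728]$.

Subtracting these intervals and taking logarithms gives the last two columns of the table. For instance, let ${\Delta=-195}$, which leads to the closest comparison. The modulus of $(5,5,11)$ lies in $[-7055,-4384]$, and that of $(7,1,7)$ in $[0,1728]$. Their distance is between $4384$ and $8783$, so ${11.07<\lambda<11.30}$ for this pair.

\begin{table}[ht]
\caption{Non-dominant forms, and intervals containing~$\lambda$}
\label{talambda}
{\small
$$
\begin{array}{r|lll|ll}
\Delta&Q_2&Q_3&Q_4&\{Q_2,Q_3\},\ \{Q_2,Q_4\}&\{Q_3,Q_4\}\\
\hline
-96&(3,0,8)&(4,4,7)&(5,2,5)&[6.4,\ 6.6]&[7.1,\ 8.3]\\
-192&(3,0,16)&(4,4,13)&(7,2,7)&[9.2,\ 9.3]&[10.3,\ 10.5]\\
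-288&(4,4,19)&(8,0,9)&(8,8,11)&[12.7,\ 12.8]&[14,\ \infty)\\
\hline
-180&(2,2,23)&(5,0,9)&(7,4,7)&[6.7,\ 6.8]&[10.6,\ 11.0]\\
-240&(3,0,20)&(4,0,15)&(5,0,12)&[10.3,\ 10.4]&[11.6,\ 11.7]\\
\hline
-195&(3,3,17)&(5,5,11)&(7,1,7)&[9.3,\ 9.4]&[11.0,\ 11.3]\\
-520&(2,0,65)&(5,0,26)&(10,0,13)&[11.4,\ 11.5]&[18.2,\ 18.3]\\
-715&(5,5,37)&(11,11,19)&(13,13,17)&[21.3,\ 21.4]&[24,\ \infty)\\
\hline
-120&(2,0,15)&(3,0,10)&(5,0,6)&[5.4,\ 5.5]&[7.2,\ 7.4]\\
-160&(4,4,11)&(5,0,8)&(7,6,7)&[9.4,\ 9.6]&[9.9,\ 10.7]\\
-280&(2,0,35)&(5,0,14)&(7,0,10)&[8.3,\ 8.4]&[13.3,\ 13.5]\\
-760&(2,0,95)&(5,0,38)&(10,0,19)&[13.7,\ 13.8]&[22.0,\ 22.1]\\
\hline
-340&(2,2,43)&(5,0,17)&(10,10,11)&[9.2,\ 9.3]&[14.7,\ 14.8]\\
-595&(5,5,31)&(7,7,23)&(13,9,13)&[19.5,\ 19.6]&[20.8,\ 21.0]
\end{array}
$$}
\end{table}

The discriminants~$\Delta_x$ and~$\Delta_y$ occupy different rows of one block. Within a block, intervals from different rows are at least $0.1$ apart. This contradicts~\eqref{elambda}.

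Suppose finally that ${h=8}$, say ${\Delta_x=-960}$ and ${\Delta_y=-480}$. Since ${-960=4\cdot(-240)}$, the forms of~$x$ and~$x'$ have ${a\ge3}$. Hence ${|x-x'|<3e^{\pi\sqrt{960}/3}}$ and ${\lambda(x,x')>20}$, whichever~$\gamma$ was chosen before~\eqref{eratio}.

The forms of discriminant $-480$ have ${a=1,3,4,5,8,8,11,12}$. The field $\Q(y)$ is Galois with group $(\Z/2\Z)^3$, so the conjugates of the pair $\{y,y'\}$ partition these eight moduli. Only one pair contains~$y_1$. We can therefore choose~$\gamma$ so that $\{y,y'\}$ avoids~$y_1$ and contains a modulus with ${a=3}$ or ${a=4}$. Then~\eqref{esize} gives
$$
|y-y'|\ge e^{\pi\sqrt{480}/4}-e^{\pi\sqrt{480}/5}-2670>2.8\cdot10^7,
$$
so that ${\lambda(y,y')<17}$. This again contradicts~\eqref{elambda}, and Theorem~\ref{thprim} is proved.

{\footnotesize

\begin{thebibliography}{99}

\bibitem{ABP15}
B.~Allombert, Yu.~Bilu and A.~Pizarro-Madariaga, \emph{CM-points on straight lines}, Analytic Number Theory, Springer, 2015, 1--18; arXiv:1406.1274.

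\bibitem{BFZ20}
Yu.~Bilu, B.~Faye and H.~Zhu, \emph{Separating singular moduli and the primitive element problem}, Q.~J. Math. \textbf{71} (2020); arXiv:1903.07126.

\bibitem{BHK20}
Yu.~Bilu, P.~Habegger and L.~Kühne, \emph{No singular modulus is a unit}, Int. Math. Res. Not. (2020); arXiv:1805.07167.

\bibitem{BMZ13}
Yu.~Bilu, D.~Masser and U.~Zannier, \emph{An effective ``theorem of André'' for CM-points on a plane curve}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 145--152.

\bibitem{Ca21}
Y.~Cai, \emph{Bounding the difference of two singular moduli}, Mosc. J. Comb. Number Theory \textbf{10} (2021); arXiv:2003.07204.

\bibitem{Co13}
D.~A. Cox, \emph{Primes of the form $x^2+ny^2$}, second edition, Wiley, 2013.

\bibitem{FR18}
B.~Faye and A.~Riffaut, \emph{Fields generated by sums and products of singular moduli}, J.~Number Theory \textbf{192} (2018); arXiv:1712.06502.

\bibitem{FT26}
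G.~Fowler and E.~Tron, \emph{Distinct differences of singular moduli}, Manuscripta Math. \textbf{177} (2026); arXiv:2503.19686.

\bibitem{GZ85}
B.~H. Gross and D.~B. Zagier, \emph{On singular moduli}, J.~Reine Angew. Math. \textbf{355} (1985), 191--220.

\bibitem{Ha15}
P.~Habegger, \emph{Singular moduli that are algebraic units}, Algebra Number Theory \textbf{9} (2015); arXiv:1402.1632.

\bibitem{Ku13}
L.~Kühne, \emph{An effective result of André--Oort type II}, Acta Arith. \textbf{161} (2013), 1--19.

\end{thebibliography}

}

\end{document}
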